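\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\XX{\mathbb{X}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\RR{\mathcal{R}}
\def\one{\mathbf{1}}
\def\e{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Faber--Krahn stability for mixed operators]
{Optimal inner and outer balls in the Faber--Krahn inequality
for mixed local and nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of the Faber--Krahn inequality for
$-a\Delta+b(-\Delta)^s$, with $s\in(0,1)$. If the first Dirichlet eigenvalue
of a convex set is at most $1+\e$ times that of the ball of equal volume, then
the set lies between two concentric balls whose relative gap is
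$O((\e/s^2)^{2/(n+2)})$, with a logarithmic correction in the plane. The constant
depends on the dimension alone, and both the rate and the power of $s$ are optimal.
We deduce this from a stability theorem in $H^{1/2}$ for arbitrary open sets.
\end{abstract}

\maketitle

\section{Introduction}

Among all membranes of a given area, the disc has the lowest fundamental tone.
This was predicted by Rayleigh and proved by Faber and Krahn. The first stability
results, due to Melas \cite{Mel} and to Hansen and Nadirashvili \cite{HN}, compare
an almost optimal set with balls lying inside and outside it. Let $\e$ be the
relative excess of the first eigenvalue of the Laplacian. For convex sets, Melas
obtained inner and outer balls with an error of order $\e^{1/(2n)}$. Hansen and
Nadirashvili bounded the defect of the inradius by $\e^{2/(n+3)}$ for convex sets
in dimension $n\ge3$ (with a logarithmic loss if $n=3$), and by $\e^{1/3}$ for
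simply connected planar sets. See \cite[Section 2.3]{BD} for these statements.

Later research has mostly used a weaker distance, the Fraenkel asymmetry, for which
the optimal rate $\e^{1/2}$ was found by Brasco, De Philippis and Velichkov
\cite{BDV}. Guerra, Machado and Ramos \cite{GMR} recently gave a direct proof. For
the fractional Laplacian, the estimate of Brasco, Cinti and Vita \cite{BCV} was
made sharp by Goldman, Novaga and Ruffini \cite{GNR}, and Chen, Chen and Hua
\cite{CCH} determined the order of the constant as $s\to0$. On convex sets these
results give inner and outer balls with an error of order $\e^{1/(n+1)}$.
\medskip

The aim of this paper is to find the optimal error for the inner and outer balls.
We work in dimension $n\ge2$ with the operators
$$\LL:=-a\Delta+b(-\Delta)^s,\qquad s\in(0,1),\quad a,b\ge0,\quad a+b>0,$$
where $(-\Delta)^s$ has symbol $|\xi|^{2s}$. We write $\lambda_\LL(\Omega)$ for the
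first Dirichlet eigenvalue of an open set $\Omega$ of finite positive measure.
Our standing assumption is
\begin{equation}\label{hyp}
\lambda_\LL(\Omega)\le(1+\e)\lambda_\LL(B),\qquad
\text{where $\e>0$ and $B$ is a ball with $|B|=|\Omega|$.}
\end{equation}
The mixed problem was studied by Biagi, Dipierro, Valdinoci and Vecchi. In
\cite[Theorem 1.2]{BDVV} they obtain the errors $\e^{1/(2n)}$ for the inner ball
and $\e^{1/(n(n+1))}$ for the outer one. They assume that $s<1/2$ and that $\Omega$
is uniformly convex and of class $C^3$, and their constants depend on $\Omega$.
To state our result, set
$$\delta:=\frac{\e}{s^2},\qquad
\omega(\delta):=\begin{cases}\sqrt{\delta\log(e+1/\delta)}&\text{if }n=2,\\
\delta^{\frac2{n+2}}&\text{if }n\ge3.\end{cases}$$

\begin{theorem}[Quantitative Faber--Krahn inequality for convex sets]\label{thm:convex}
Let $\Omega\subset\R^n$ be a bounded convex open set satisfying \eqref{hyp}. Then
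there are concentric balls $B^{(1)}\subseteq\Omega\subseteq B^{(2)}$ with
$$|B^{(1)}|\ge\big(1-C\omega(\delta)\big)|\Omega|\qquad\text{and}\qquad
|\Omega|\ge\big(1-C\omega(\delta)\big)|B^{(2)}|,$$
where $C$ depends only on $n$.
\end{theorem}

This is the spectral counterpart of Fuglede's theorem on the perimeter of convex
sets \cite{Fug}. We have not found this rate in the literature even for $b=0$ or
$a=0$. Neither of the two estimates can be improved.

\begin{theorem}[Optimality]\label{thm:opt}
For all $n,s,a,b$ there are $c_*>0$, numbers $\e_j\downarrow0$ and smooth uniformly
convex sets $\Omega_j$, with $|\Omega_j|=|B_1|$ and satisfying \eqref{hyp} with
$\e=\e_j$, whose inradius is at most $1-c_*\omega(\e_j/s^2)$ and whose
circumradius is at least $1+c_*\omega(\e_j/s^2)$. If $a=0$ and $s\le1/2$, then
$c_*$ depends only on $n$.
\end{theorem}

Convexity cannot simply be dropped, as small holes and thin tentacles show.
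However, such defects can only occupy a volume of order $\delta$. For a function
$\varphi$ on the unit sphere $\Sp=\Sp^{n-1}$, let
$B[\varphi]:=\{\varrho\theta:\ \theta\in\Sp,\ 0\le\varrho<1+\varphi(\theta)\}$.

\begin{theorem}[Arbitrary open sets]\label{thm:all}
Let $\Omega\subset\R^n$ be an open set with $|\Omega|=|B_1|$ satisfying
\eqref{hyp}. After a translation of $\Omega$, there is
$\varphi:\Sp\to[-\frac14,\frac14]$ such that
\begin{equation}\label{struct}
\|\varphi\|^2_{H^{1/2}(\Sp)}+\big|\Omega\triangle B[\varphi]\big|\le C\delta .
\end{equation}
Moreover, for every $h\in(0,1)$,
\begin{equation}\label{tail}
|\Omega\setminus B_{1+h}|+|B_{1-h}\setminus\Omega|\le C\delta+
\begin{cases}C\sqrt\delta\,e^{-ch^2/\delta}&\text{if }n=2,\\
C\delta\,(\delta/h^n)^{\frac1{n-2}}&\text{if }n\ge3.\end{cases}
\end{equation}
The constants $c,C>0$ depend only on $n$.
\end{theorem}

In particular $|\Omega\triangle B_1|\le C\sqrt\delta$. (For this weaker distance
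and $a=0$, the dependence on small $s$ in \cite{CCH} is better.) We also obtain
the optimal rate in the planar theorem of Hansen and Nadirashvili.

\begin{theorem}[Simply connected planar sets]\label{thm:plane}
Let $a>0$ and $a+b=1$. Let $\Omega\subset\R^2$ be a simply connected domain with
$|\Omega|=|B_1|$ satisfying \eqref{hyp}. Then its inradius is at least
$1-C\omega(\delta)-C\sqrt{\delta/a}$, where $C$ is an absolute constant.
\end{theorem}

Theorems \ref{thm:convex} and \ref{thm:plane} are deduced from Theorem
\ref{thm:all}. Two ideas in the proof of the latter are shared with
\cite{GMR,GNR,CCH}: one separates the loss under rearrangement from the distance
between the rearranged function and the optimizer of the ball, and one follows the
superlevel sets up to the boundary. As in \cite{GMR,GNR}, we also use the
inequality of Fusco and Julin \cite{FJ}. To reach the norm of $H^{1/2}$ we follow
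the whole radial displacement of the superlevel sets, rather than their asymmetry,
and we control its oscillation at every dyadic scale. The tool is a calibration for
pairs of sets, inspired by the calibrations of nonlocal perimeters in
\cite{Cab,Pag}.
\medskip

Section \ref{sec:pre} contains the notation and some preliminary facts. Section
\ref{sec:ball} gives estimates for the eigenfunction of the ball which are uniform
in $a,b,s$, and Section \ref{sec:pairs} deals with pairs of sets. The stability
theorems are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:opt} in
Appendix \ref{app}.

\section{Notation and preliminary results}\label{sec:pre}

The letters $c,C$ denote positive constants depending only on $n$. A dilation of
$\Omega$ changes only $a$ and $b$, and \eqref{hyp} is unaffected if $\LL$ is
multiplied by a constant. Hence we assume from now on that
$$|\Omega|=|B_1|\qquad\text{and}\qquad a+b=1.$$
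Let $\psi(z):=az+bz^s$. The quadratic form of $\LL$ is
$$\DD(u):=\int\psi(|\xi|^2)|\widehat u|^2\,d\xi
=a\int|\nabla u|^2+\frac12\iint(u(x)-u(y))^2K(x-y)\,dx\,dy,$$
where $K(z)=b\,c_{n,s}|z|^{-n-2s}$ and $c\le c_{n,s}/(s(1-s))\le C$. For an open set
$U$ of finite measure, $\XX(U)$ is the closure of $C_0^\infty(U)$ in the norm
$(\DD+\|\cdot\|_2^2)^{1/2}$, and $\lambda_\LL(U)$ is the minimum of $\DD$ on the
functions of $\XX(U)$ with unit $L^2$ norm. If $U$ is convex, $\XX(U)$ contains all
functions of finite energy vanishing outside $U$. We set
$$\lambda:=\lambda_\LL(B_1),\qquad Q_U:=\DD-\lambda_\LL(U)\|\cdot\|_2^2,\qquad
Q:=Q_{B_1},$$
and use the same letters for the associated bilinear forms. If $\mu>1$ is the
first eigenvalue of $-\Delta$ in $B_1$, Jensen's inequality gives
$\lambda\le\psi(\mu)\le\mu$. By scaling,
\begin{equation}\label{scal}
\lambda_\LL(B_r)\ge\min\{r^{-2},r^{-2s}\}\,\lambda .
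\end{equation}
We identify radial functions with their profiles, and we write
$$V(r):=\psi(r^{-2})^{-1/2},\qquad S_r:=\{1-r<|x|<1\}.$$
The function $V$ is increasing, $V(r)/r$ is nonincreasing, and $V(1)=1$.

\begin{lemma}
If $w\in L^1\cap L^2$ has finite energy, then
\begin{equation}\label{nash}
\|w\|_2^2\le Cs^{-1}Q(w)_++C\|w\|_1^2 .
\end{equation}
If $w\in\XX(B_1)$ and $0<r\le1$, then
\begin{equation}\label{layer}
\int_{S_r}w^2\le CV(r)^2\,\DD(w).
\end{equation}
In particular $\lambda\ge c$.
\end{lemma}

\begin{proof}
We have $\psi(z)-\lambda\ge c(a+sb)$ for $z\ge2\mu$, and
$\lambda-\psi(z)\le\mu(a+sb)\log_+(\mu/z)$ for all $z>0$. Since
$|\widehat w|\le C\|w\|_1$, it follows that
$$c(a+sb)\int_{|\xi|^2\ge2\mu}|\widehat w|^2\le Q(w)+C(a+sb)\|w\|_1^2 .$$
As $a+sb\ge s$, this gives \eqref{nash}. Next, $\psi$ is concave and increasing, so
$\min\{1,r^2z\}\le V(r)^2\psi(z)$. Hence
$\|w(\cdot+y)-w\|_2^2\le4V(|y|)^2\DD(w)$. Each point of $S_r$ is moved out of $B_1$
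by one of the translations $\pm\sqrt n\,r e_i$, and \eqref{layer} follows.
\end{proof}

The superharmonicity of ground states of complete Bernstein functions of $-\Delta$
is due to De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP}. We include a
proof of the case we need. The auxiliary function $\widetilde\psi$ appears in
\cite{Kw}.

\begin{lemma}\label{lem:super}
If $u\ge0$ is a minimizer for $\lambda_\LL(U)$, then $-\Delta u\ge0$ in $U$.
\end{lemma}

\begin{proof}
If $\Phi\ge0$ lies in $H^1(\R^n)$ and $t>0$, then $(u-t\Phi)_+\in\XX(U)$, so
$$0\le Q_U((u-t\Phi)_+)\le Q_U(u-t\Phi)+\lambda_\LL(U)t^2\|\Phi\|_2^2 .$$
Letting $t\to0$ we get $Q_U(u,\Phi)\le0$. Let $\psi(z_0)=\lambda_\LL(U)$. The function
$$\frac1{\widetilde\psi(z)}:=\frac{\psi(z)-\psi(z_0)}{z-z_0}
=a+b\,\frac{\sin\pi s}\pi\int_0^\infty\frac{t^s\,dt}{(z+t)(z_0+t)}$$
is a Stieltjes function. Hence $\widetilde\psi$ is a Bernstein function
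\cite[Theorem 7.3]{SSV}, that is, a superposition of $1$, $z$ and $1-e^{-tz}$ with
nonnegative weights. Thus, if $0\le\phi\in C_0^\infty(U)$, the function
$\Phi:=\widetilde\psi(-\Delta)\phi\in H^1$ is nonpositive outside the support of
$\phi$. So $\Phi_+\in\XX(U)$, and
\[\int u\,(-\Delta-z_0)\phi=Q_U(u,\Phi)=-Q_U(u,\Phi_-)\ge0.\qedhere\]
\end{proof}

If $U$ is connected, $u$ is therefore locally bounded away from zero in $U$.
Testing its equation with $\eta^2u$ gives the ground state identity
\begin{equation}\label{gs}
Q_U(\eta u)=a\int u^2|\nabla\eta|^2
+\frac12\iint u(x)u(y)(\eta(x)-\eta(y))^2K(x-y)\,dx\,dy .
\end{equation}
It holds if $\eta$ is bounded and Lipschitz, or if $\eta u$ is Lipschitz with
compact support in $U$. We also recall that, if $u\ge0$ is superharmonic in $B_r$
with $\frac12\le r\le1$, then
\begin{equation}\label{hopf}
\|u\|_2\le1\ \text{ and }\ \int_{B_r}u\ge c\qquad\Longrightarrow\qquad
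u(x)\ge c'(r-|x|)\ \text{ in }B_r,
\end{equation}
with $c'=c'(n,c)>0$. Indeed, half of the integral is carried by a ball at a fixed
distance from $\partial B_r$. One then applies the weak Harnack inequality and
compares with a harmonic function in an annulus.
\medskip

Let $k_\sigma=\sigma^{-n}k_1(\cdot/\sigma)$ be the kernel of
$(1-\sigma^2\Delta)^{-1}$. It is a radial probability density with strictly negative
radial derivative. We define
\begin{equation}\label{Dsigma}
\DD_\sigma(u):=\int\frac{|\xi|^2|\widehat u|^2}{1+\sigma^2|\xi|^2}
=\frac{\|u\|_2^2-\langle k_\sigma*u,u\rangle}{\sigma^2}
=\|\nabla k_\sigma*u\|_2^2+\frac{\|u-k_\sigma*u\|_2^2}{\sigma^2}.
\end{equation}
Then $\DD_\sigma(u)\uparrow\|\nabla u\|_2^2$ as $\sigma\downarrow0$, and
\begin{equation}\label{bala}
\DD(u)=a\|\nabla u\|_2^2
+b\,\frac{2\sin\pi s}\pi\int_0^\infty\DD_\sigma(u)\,\sigma^{1-2s}\,d\sigma .
\end{equation}
For a set $E$, let $E^*=B_{\rho_E}$ be the centred ball of the same measure. By the
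Riesz rearrangement inequality,
$$\RR_\sigma(E,F):=\langle k_\sigma*\one_{E^*},\one_{F^*}\rangle
-\langle k_\sigma*\one_E,\one_F\rangle\ge0 .$$
If $u\ge0$ has superlevel sets $E_t=\{u>t\}$ and Schwarz rearrangement $u^*$, then
\begin{equation}\label{cake}
\DD_\sigma(u)-\DD_\sigma(u^*)=\sigma^{-2}\int_0^\infty\!\!\int_0^\infty
\RR_\sigma(E_t,E_\tau)\,dt\,d\tau .
\end{equation}
In particular $\DD(u^*)\le\DD(u)$, which gives the Faber--Krahn inequality.

\section{The principal eigenfunction of the ball}\label{sec:ball}

Let $v\ge0$ be a radially nonincreasing minimizer for $\lambda$ with $\|v\|_2=1$.
By \eqref{nash} we have $\|v\|_1\ge c$. Lemma \ref{lem:super} and \eqref{hopf} give
\begin{equation}\label{vbasic}
v(\varrho)\ge c(1-\varrho),\qquad
\varrho^{n-1}|v'(\varrho)|\ \text{ is nondecreasing on }(0,1).
\end{equation}

\begin{lemma}\label{lem:gap}
If $0\le u\in\XX(B_1)$ and $\|u\|_2=1$, then $\DD(u-v)\le Cs^{-1}Q(u)$.
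\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(B_1)$, $\eta:=f/v$ and $B':=B_{1-r}$, with $r\le1/2$. Let
$\bar\eta$ be the mean of $\eta$ on $B'$. We use the classical Poincar\'e inequality
and its fractional version \cite{BBM},
$$\|\eta-\bar\eta\|^2_{L^2(B')}\le C(1-s)\iint_{B'\times B'}
\frac{(\eta(x)-\eta(y))^2}{|x-y|^{n+2s}}\,dx\,dy .$$
With \eqref{gs} and \eqref{vbasic} they give
$(a+sb)\|\eta-\bar\eta\|^2_{L^2(B')}\le Cr^{-2}Q(f)$. The function $w:=f-\bar\eta v$
satisfies $Q(w)=Q(f)$ and
$\|w\|_1\le\|\eta-\bar\eta\|_{L^2(B')}+C\sqrt r\,\|w\|_2$. Taking $r=r(n)$ small in
\eqref{nash}, we find $\inf_t\|f-tv\|_2^2\le Cs^{-1}Q(f)$. By density this holds for
$f=u$. Finally, $\|u-v\|_2^2\le2\inf_t\|u-tv\|_2^2$ because $\langle u,v\rangle\ge0$,
and $\DD(u-v)=Q(u)+\lambda\|u-v\|_2^2$.
\end{proof}

Let $L=L(n)\ge8$ be a constant to be fixed in the next proof. We call a length $r$
\emph{diffusive} if
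$$s\ge\tfrac34\qquad\text{or}\qquad a\ge b(Lr)^{2-2s}.$$
If $r$ is diffusive, so is every smaller length, and
\begin{equation}\label{diff}
V(r)^2\le2L^{-3/2}V(Lr)^2,\qquad V(r/2)^2\le\tfrac12V(r)^2 .
\end{equation}

\begin{lemma}\label{lem:bdry}
Let $0<r\le1/(2L)$. Then $v(1-r)\ge c\sqrt s\,V(r)$. If $r$ is diffusive, then also
$|v'|\ge c\sqrt s\,V(r)/r$ a.e.\ in $(1-r,1)$.
\end{lemma}

\begin{proof}
\textsc{Step I.} For $r\le1/8$, let $\zeta_r$ be the radial function which equals
$0$ in $B_{1-2r}$, equals $1$ outside $B_{1-r}$, and is affine in $|x|$ in between.
We claim that
\begin{equation}\label{cacc}
Q(\zeta_rv)\le\DD(\zeta_rv)\le Cr\,v(1-4r)^2\,V(r)^{-2}.
\end{equation}
The term $\lambda\|\zeta_rv\|_2^2$ obeys this bound, so it suffices to estimate the
right-hand side of \eqref{gs}. Since
$$ar^{-2}+\int\min\{1,|z|^2/r^2\}K(z)\,dz\le CV(r)^{-2},$$
the local term and the integral over $S_{4r}\times S_{4r}$ obey it too. What remains
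is at most
$$v(1-4r)\int_{B_{1-4r}}v(y)\int_{S_{2r}}K(x-y)\,dx\,dy .$$
Take $\phi\in C_0^\infty(S_{4r})$ with $0\le\phi\le1$, $\phi=1$ on
$S_{3r}\setminus S_r$ and $|D^2\phi|\le Cr^{-2}$. Then $|\LL\phi|\le CV(r)^{-2}$.
Moving $x$ radially inwards by $r$, we see that
$\int_{S_{2r}}K(x-y)\,dx\le-C\LL\phi(y)$ for $y\in B_{1-4r}$. Since
$\int v\,\LL\phi=\lambda\int v\phi\ge0$, we have
$$-\int_{B_{1-4r}}v\,\LL\phi\le\int_{S_{4r}}v\,\LL\phi\le Cr\,v(1-4r)V(r)^{-2},$$
and \eqref{cacc} is proved.
\smallskip

\textsc{Step II.} The function $(1-\zeta_r)v$ belongs to $\XX(B_{1-r})$. By
\eqref{scal} and \eqref{vbasic},
$$Q(\zeta_rv)=Q((1-\zeta_r)v)\ge\big((1-r)^{-2s}-1\big)\lambda\,
\|(1-\zeta_r)v\|_2^2\ge csr .$$
Comparing with \eqref{cacc} and replacing $r$ by $r/4$, we get the first assertion.
\smallskip

\textsc{Step III.} Let $r$ be diffusive. As $\zeta_{Lr/4}=1$ on $S_{2r}$, the
estimates \eqref{layer}, \eqref{cacc} and \eqref{diff} give
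$$v(1-r)^2\le\frac Cr\int_{S_{2r}}v^2\le\frac{CV(r)^2}r\,\DD(\zeta_{Lr/4}v)
\le CL^{-1/2}v(1-Lr)^2,$$
with $C$ independent of $L$. We fix $L$ so that $CL^{-1/2}\le1/4$. Then
$v(1-Lr)-v(1-r)\ge v(1-r)\ge c\sqrt s\,V(r)$. The monotonicity in \eqref{vbasic}
now gives the second assertion.
\end{proof}

\section{Pairs of sets with a small rearrangement deficit}\label{sec:pairs}

For $\sigma\ge0$ we introduce the even convex function
$$H_\sigma(t):=\max_{|q|\le1}\Big(qt-\frac{\sigma q^2}2\Big).$$
It equals $t^2/(2\sigma)$ if $|t|<\sigma$, and $|t|-\sigma/2$ otherwise. From the
definition,
\begin{equation}\label{huber}
H_{\sigma+\sigma'}(t+t')\le H_\sigma(t)+H_{\sigma'}(t'),\qquad
H_{\Lambda\sigma}\le H_\sigma\le\Lambda H_{\Lambda\sigma}\quad(\Lambda\ge1).
\end{equation}

We begin in one dimension. Consider measurable sets $A$ with
$(-\infty,-\frac14)\subseteq A\subseteq(-\infty,\frac14]$, and put
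$$\varphi(A):=\big|A\cap[-\tfrac14,\tfrac14]\big|-\tfrac14,\quad
\beta(A):=\inf_{h\in\R}|A\triangle(-\infty,h)|,\quad
\alpha_1(A):=\int_{A\triangle(-\infty,0)}|p|\,dp .$$
Since $|\varphi(A)-h|\le|A\triangle(-\infty,h)|$ for all $h$, and
$|A\triangle(-\infty,0)|^2\le4\alpha_1(A)$, we have
\begin{equation}\label{elem}
|A\triangle(-\infty,\varphi(A))|\le2\beta(A),\qquad
\varphi(A)^2\le4\alpha_1(A),\qquad\beta(A)^2\le4\alpha_1(A).
\end{equation}

\begin{lemma}\label{lem:1d}
Let $A,A'$ be two such sets and let $0<\sigma\le1/8$. Define
$$\ell(z):=|(A-z)\setminus A'|,\qquad\ell'(z):=|(A'-z)\setminus A|,\qquad
X=X(A,A'):=\frac1\sigma\int_0^\sigma(\ell+\ell')\,dz .$$
Then
\begin{enumerate}
\item[(i)] $H_\sigma(\varphi(A)-\varphi(A'))\le X$;
\item[(ii)] $(\beta(A)-p)_+\le(\beta(A')-p-\sigma)_++18X$ for all $p\ge2\sigma$;
\item[(iii)] $\alpha_1(A)\le2\alpha_1(A')+X$.
\end{enumerate}
\end{lemma}

\begin{proof}
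(i) Let $t:=\varphi(A)-\varphi(A')$. Then $\int(\one_{A-z}-\one_{A'})=t-z$, so
$\ell(z)\ge t-z$. Likewise $\ell'(z)\ge-t-z$. Hence
$X\ge\sigma^{-1}\int_0^\sigma(|t|-z)_+dz=H_\sigma(t)$.

(ii) We have $|(A-z)\triangle A'|=2\ell(z)+z-t\le2\ell(z)+\ell'(z)+2z$. Averaging in
$z$ gives $\beta(A)\le\beta(A')+2X+\sigma$. It therefore suffices to show that
$X<\sigma/8$ implies $\beta(A)\le2\sigma$.

Let $m_i$ be the density of $A$ in $[i\sigma,(i+1)\sigma)$. Since
$|(A-2z)\setminus A|\le\ell(z)+\ell'(z)$,
$$\sum_{i\in\mathbb Z}m_{i+1}(1-m_i)\le\frac1{\sigma^2}\int_0^{2\sigma}
|(A-z)\setminus A|\,dz\le\frac{2X}\sigma<\frac14 .$$
Let $i_0$ be the first index with $m_{i_0}\le1/2$. By induction, $m_i\le1/2$ for all
$i\ge i_0$. Thus
$$\sum_{i>i_0}m_i+\sum_{i<i_0-1}(1-m_i)\le2\sum_im_{i+1}(1-m_i)<\frac12 .$$
Adding the two remaining intervals, we get
$|A\triangle(-\infty,i_0\sigma)|\le\frac32\sigma$.

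(iii) We have $\alpha_1(A)=\int_0^{1/4}N_A(h)\,dh$, where
$N_A(h):=|A\cap(h,\infty)|+|(-\infty,-h)\setminus A|$. For $0<z\le h/2$ one has
$N_A(h)\le N_{A'}(h/2)+\ell(z)+\ell'(z)$. Take $z=4\sigma h$ and integrate.
\end{proof}

Now let $E\subset\R^n$ be a bounded Borel set with $|\rho_E-1|\le1/16$. For
$\theta\in\Sp$ we set
$$A_E(\theta):=(-\infty,-\tfrac14)\cup
\big\{p\in[-\tfrac14,\tfrac14]:(\rho_E+p)\theta\in E\big\},$$
and $\varphi_E:=\varphi(A_E)$, $\beta_E:=\beta(A_E)$. Thus $\varphi_E$ is the radial
displacement of $E$, and $\beta_E$ measures its failure to be a radial graph. Fix a
smooth radial $\chi:\R^n\to[0,1]$ which equals $1$ where $||x|-1|\le1/8$ and
vanishes where $||x|-1|\ge1/6$. Let
$$\alpha(E):=\int_{E\triangle E^*}\min\{1,||x|-\rho_E|\}\,dx,\qquad
\gamma(E):=\int_{E\triangle B_1}(1-\chi)\,dx .$$
In polar coordinates we see that
\begin{equation}\label{alpha}
c\,\alpha(E)\le\int_\Sp\alpha_1(A_E)+\gamma(E)\le C\alpha(E).
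\end{equation}
For $R\in SO(n)$, we denote by $|R|$ its largest angle of rotation.

\begin{lemma}\label{lem:step}
Let $E,F$ be as above, with $|\rho_E-\rho_F|\le\sigma\le c$, and put
$$W=W_\sigma(E,F):=\RR_\sigma(E,F)+\sigma\alpha(E)+\sigma\alpha(F).$$
Then, for all $|R|\le\sigma$ and $p\ge2\sigma$,
\begin{align}
\int_\Sp H_\sigma(\varphi_E-\varphi_F\circ R)&\le CW,\label{st1}\\
\int_\Sp(\beta_E-p)_+&\le\int_\Sp(\beta_F-p-\sigma)_++CW,\label{st2}\\
\gamma(E)&\le\gamma(F)+CW,\label{st3}\\
\alpha(E)&\le C\alpha(F)+CW.\label{st4}
\end{align}
\end{lemma}

\begin{proof}
\textsc{Step I.} We construct the calibration. Let $j$ be a smooth, radially
nonincreasing probability density, constant on $B_5$ and supported in $B_6$, and let
$j_\sigma:=\sigma^{-n}j(\cdot/\sigma)$. Put $g(x,y):=\one_E(x)-\one_F(y)$, and define
$g^*$ in the same way from $E^*,F^*$. The kernel $k_1-cj$ is nonnegative and radially
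nonincreasing. Applying the Riesz inequality to it, we obtain
\begin{equation}\label{jdef}
\iint j_\sigma(x-y)\big(|g|-|g^*|\big)\le C\RR_\sigma(E,F).
\end{equation}
With $d:=\rho_E-\rho_F$, we define
$$\varsigma:=\sgn(|y|-|x|+d),\qquad c_0:=\int j_\sigma(z)\sgn(z_n+d)\,dz,\qquad
\Xi:=c_0+\chi(x)(\varsigma-c_0).$$
Note that $|c_0|\le1-c$. If $g^*(x,y)\ne0$ and $|x-y|\le6\sigma$, then $\chi(x)=1$ and
$\Xi g^*=|g^*|$. Therefore
\begin{equation}\label{calib}
\iint j_\sigma\,(|g|-\Xi g)=\iint j_\sigma\,(|g|-|g^*|)
-\int h_1(\one_E-\one_{E^*})+\int h_2(\one_F-\one_{F^*}),
\end{equation}
where $h_1(x):=\int j_\sigma(x-y)\,\Xi\,dy$ and $h_2(y):=\int j_\sigma(x-y)\,\Xi\,dx$.

The functions $h_1,h_2$ are radial and equal to $c_0$ for radii
$\varrho\notin[\frac12,2]$. For $\varrho\in[\frac12,2]$,
\begin{align*}
h_1(\varrho)&=c_0+\int j_\sigma(z)\,\chi(\varrho e_n)
\big(\sgn(z_n-\Gamma_1)-c_0\big)dz,&
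\Gamma_1&:=\sqrt{(\varrho-d)^2-|z'|^2}-\varrho,\\
h_2(\varrho)&=c_0+\int j_\sigma(z)\,\chi(\varrho e_n-z)
\big(\sgn(z_n-\Gamma_2)-c_0\big)dz,&
\Gamma_2&:=\varrho-\sqrt{(\varrho+d)^2-|z'|^2}.
\end{align*}
For $|z'|\le6\sigma$ we have $|\Gamma_i+d|+|\partial_\varrho\Gamma_i|\le C\sigma^2$.
When we differentiate in $\varrho$, the motion of $\Gamma_i$ thus contributes
$O(\sigma)$. In the other term we may replace $\partial_n\chi(\varrho e_n-z)$ by
$\partial_n\chi(\varrho e_n)$, and $\Gamma_i$ by $-d$, with an error $O(\sigma)$.
The resulting integral vanishes by the definition of $c_0$. Hence $|h_i'|\le C\sigma$.

Since $|E|=|E^*|$ and $|F|=|F^*|$, we may subtract $h_1(\rho_E)$ from $h_1$ and
$h_2(\rho_F)$ from $h_2$ in \eqref{calib}. Together with \eqref{jdef}, this bounds
\eqref{calib} by $CW$. As
$|g|-\Xi g=\chi(x)(|g|-\varsigma g)+(1-\chi(x))(|g|-c_0g)$, we conclude that
\begin{equation}\label{exc}
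\iint j_\sigma(x-y)\Big(\one_{\{\varsigma g<0\}}+(1-\chi(x))|g|\Big)\le CW .
\end{equation}

\textsc{Step II.} Write $x=(\rho_E+p)\theta$ and $y=(\rho_F+q)\theta'$ with
$|p|,|q|\le1/4$, so that $\varsigma=\sgn(q-p)$. Then $\varsigma g<0$ if
$p\in A_E(\theta)$, $q\notin A_F(\theta')$ and $p>q$, and also if
$p\notin A_E(\theta)$, $q\in A_F(\theta')$ and $q>p$. If $|p-q|\le\sigma$ and
$|\theta-\theta'|\le2\sigma$, then $|x-y|\le5\sigma$. So \eqref{exc} yields
$$\sigma^{1-n}\iint_{|\theta-\theta'|\le2\sigma}
X\big(A_E(\theta),A_F(\theta')\big)\,d\theta\,d\theta'\le CW .$$
Averaging Lemma \ref{lem:1d}(ii) over these pairs gives \eqref{st2}. For \eqref{st1},
write $\varphi_E(\theta)-\varphi_F(R\theta)$ as
$$\big(\varphi_E(\theta)-\varphi_F(\theta')\big)
+\big(\varphi_F(\theta')-\varphi_E(\theta'')\big)
+\big(\varphi_E(\theta'')-\varphi_F(R\theta)\big).$$
Then use \eqref{huber} and Lemma \ref{lem:1d}(i), and average over $\theta',\theta''$
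within distance $\sigma$ of $\theta$.

If $\chi(x)<1$ and $|x-y|\le6\sigma$, then $\one_{B_1}(x)=\one_{B_1}(y)$ and
$||y|-1|\ge1/10$. Hence, whenever $|x-y|\le6\sigma$,
$$(1-\chi(x))\one_{E\triangle B_1}(x)\le(1-\chi(x))|g|
+\big(1-\chi(y)+C\sigma\one_{\{||y|-1|\ge1/10\}}\big)\one_{F\triangle B_1}(y).$$
Integrating against $j_\sigma(x-y)$ and using \eqref{exc}, we get \eqref{st3}.
Finally, \eqref{st4} follows from Lemma \ref{lem:1d}(iii), \eqref{st3} and
\eqref{alpha}.
\end{proof}

The next lemma controls the terms $\sigma\alpha$ in $W$. Its constant does not
depend on $\sigma$.

\begin{lemma}\label{lem:stab}
Let $E,F$ be bounded Borel sets with $|\rho_E-1|\le1/32$ and
$|\rho_E-\rho_F|\le\sigma\le c$. Then there is $x_E\in\R^n$ such that
\begin{equation}\label{stab1}
\alpha(E-x_E)\le C\sigma^{-1}\RR_\sigma(E,F).
\end{equation}
Moreover,
\begin{equation}\label{stab2}
\alpha(E)\le C\sigma^{-1}\RR_\sigma(E,F)+C\|\varphi_E\|_{L^2(\Sp)}^2 .
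\end{equation}
\end{lemma}

\begin{proof}
Put $\RR:=\RR_\sigma(E,F)$. Since $\alpha\le C$, we may assume that $\RR/\sigma$ is
small.
\smallskip

\textsc{Step I.} We find a set with small isoperimetric deficit by Talenti's method
\cite{Tal}. Let $f:=k_\sigma*\one_E$ and $h:=k_\sigma*\one_{E^*}$. Then
$f\in W^{2,q}$ for all $q\in(1,\infty)$, and $0<f<1$. Since
$\sigma^2\Delta f=f-\one_E\ne0$, the level sets of $f$ are negligible. The
rearrangement $f^*$ is Lipschitz, and the bounded set $G_\varrho:=\{f>f^*(\varrho)\}$
has the measure of $B_\varrho$. Denoting the perimeter by $P$, we set
$$p(\varrho):=P(B_\varrho),\quad
\Theta(\varrho):=\frac{P(G_\varrho)^2}{p(\varrho)^2}-1\ge0,\quad
M(\varrho):=\int_{B_\varrho}(h-f^*)=\RR_\sigma(E,G_\varrho)\ge0 .$$
Since $\int_Ff\le\int_{F^*}f^*$, we have $M(\rho_F)\le\RR$. The coarea formula, the
Cauchy--Schwarz inequality and the equation for $f$ give, for a.e.\ $\varrho$,
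$$\sigma^2p\,|(f^*)'|\,(1+\Theta)\le\int_{G_\varrho}(\one_E-f)
\le|E^*\cap B_\varrho|-\int_{B_\varrho}f^* .$$
Here the left-hand side is read as $0$ where $(f^*)'=0$; the middle term is
nonnegative at almost every level, hence at every level by continuity. On the other
hand, $\sigma^2p|h'|=|E^*\cap B_\varrho|-\int_{B_\varrho}h$. Since
$(M'/p)'=|(f^*)'|-|h'|$, we obtain
\begin{equation}\label{ode}
-\sigma^2p\,(M'/p)'+M\ge\sigma^2p\,|(f^*)'|\,\Theta\ge0 .
\end{equation}

Let $I:=[\rho_E-\sigma,\rho_E+\sigma]$ and $\varrho\in I$. Between $\varrho$ and
$\varrho\pm3\sigma$, compare $M$ with the solution of the homogeneous equation which
takes the values $M(\varrho)$ and $0$ at these points. After rescaling by $\sigma$ the
coefficients are bounded, so $M(\rho_F)\ge cM(\varrho)$. Thus $M\le C\RR$ on $I$.

We also have $|h'|\ge c/\sigma$ on $I$. Indeed, with $\bar y=(y',-y_n)$,
$$-h'(\varrho)=\int_{\partial E^*\cap\{y_n>0\}}
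\big(k_\sigma(\varrho e_n-y)-k_\sigma(\varrho e_n-\bar y)\big)
\frac{y_n}{\rho_E}\,d\mathcal H^{n-1}(y),$$
where the integrand is nonnegative, and is at least $c\sigma^{-n}$ if
$|y-\rho_Ee_n|<\sigma$.

Let $\phi\ge0$ be a fixed smooth bump, rescaled so as to be supported in $I$. Then
$|\int\phi\,(M'/p)'|=|\int M(\phi'/p)'|\le C\RR/\sigma$. Consequently
$$\int\phi\,|(f^*)'|\ge c-C\RR/\sigma\ge c/2\qquad\text{and, by \eqref{ode},}\qquad
\int\phi\,|(f^*)'|\,\Theta\le C\RR/\sigma .$$
Hence there is $\varrho\in I$ such that $G:=G_\varrho$ satisfies
$P(G)-P(B_\varrho)\le C\RR/\sigma$ and $\RR_\sigma(E,G)\le C\RR$.
\smallskip

\textsc{Step II.} The theorem of Fusco and Julin \cite{FJ} provides a point $x_E$ with
$$P(G)-\int_G\frac{n-1}{|x-x_E|}\,dx
=\frac12\int_{\partial^*G}\Big|\nu_G-\frac{x-x_E}{|x-x_E|}\Big|^2d\mathcal H^{n-1}
\le C\big(P(G)-P(B_\varrho)\big).$$
As $P(G)\ge P(B_\varrho)=\int_{B_\varrho}(n-1)|x|^{-1}dx$, the left-hand side is at least
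$$\int_{(G-x_E)\triangle B_\varrho}\Big|\frac1{|x|}-\frac1\varrho\Big|\,dx
\ge c\,\alpha(G-x_E).$$
Now \eqref{st4}, applied to $E-x_E$ and $G-x_E$, gives
$\alpha(E-x_E)\le C\RR/\sigma+C\sigma\alpha(E-x_E)$. This proves \eqref{stab1}.
\smallskip

\textsc{Step III.} Let $B':=B_{\rho_E}(x_E)$ and $t:=\min\{1,|x_E|\}$. We have
$\varphi_{B'}(\theta)\le-t/4$ whenever $\theta\cdot x_E\le-|x_E|/2$. Hence
$$ct\le\|\varphi_{B'}\|_1\le\|\varphi_E\|_1+C|E\triangle B'|
\le C\|\varphi_E\|_2+C\alpha(E-x_E)^{1/2}.$$
The points with $||x|-\rho_E|\le2|x_E|$ contribute at most $Ct^2$ to $\alpha(E)$. Every
other point of $E\triangle E^*$ lies in $E\triangle B'$ and satisfies
$||x|-\rho_E|\le2||x-x_E|-\rho_E|$. Thus $\alpha(E)\le2\alpha(E-x_E)+Ct^2$, and
\eqref{stab2} follows.
\end{proof}

\section{Stability and proofs of Theorems \ref{thm:convex}, \ref{thm:all}
and \ref{thm:plane}}\label{sec:proofs}

The three statements are trivial if $\delta\ge c$, so we assume that $\delta$ is
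smaller than a dimensional constant. By \eqref{hyp}, there is a Lipschitz function $u$
with compact support in $\Omega$ such that
\begin{equation}\label{u}
u\ge0,\qquad\|u\|_2=1,\qquad Q(u)\le2\e\lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $E_t:=\{u>t\}$, $\rho(t):=\rho_{E_t}$ and $w:=u^*-v$. Since
$0\le Q(u^*)\le Q(u)$, Lemma \ref{lem:gap} gives
\begin{equation}\label{two}
\DD(u)-\DD(u^*)\le Cs^2\delta,\qquad\DD(w)\le Cs\delta .
\end{equation}
Let $r_k:=2^{-k}r_0$. The small number $r_0=r_0(n)$ will be fixed in Step III, and until
then the constants $c,C$ do not depend on it.
\smallskip

\textsc{Step I.} We attach to each $r_k$ a range of levels and a range of values of
$\sigma$. By Lemma \ref{lem:bdry}, we can choose $c_1=c_1(n)>0$ so that
$T_k:=c_1\sqrt s\,V(r_k)$ satisfies
\begin{equation}\label{Tk}
v(1-r_k/2)\ge2T_k,\qquad
|v'|\ge2T_k/r_k\ \text{ in $(1-r_k,1)$ if $r_k$ is diffusive.}
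\end{equation}
If $u^*(1-r_k)\le T_k$, then $|w|\ge T_k$ on $S_{r_k}\setminus S_{r_k/2}$. By
\eqref{layer} and \eqref{two}, this forces $r_k\le C_1\delta$, with $C_1=C_1(n)$. Let
$m$ be the last index with $r_m>C_1\delta$. As $\delta$ is small, $m\ge1$. We have
\begin{equation}\label{radii}
r_m\le2C_1\delta,\qquad 1-r_k\le\rho(t)\le1\quad\text{for }0<t\le T_k,\ k\le m .
\end{equation}

Let $\nu$ be the sum of the measure $\frac2\pi b\sin(\pi s)\,\sigma^{1-2s}d\sigma$ and of
a point mass $a$ at some $\underline\sigma\in(0,r_m)$. Since $u,u^*\in H^1$, by
\eqref{bala}, \eqref{cake} and \eqref{two} we can take $\underline\sigma$ so small that
\begin{equation}\label{budget}
\iiint\sigma^{-2}\RR_\sigma(E_t,E_\tau)\,dt\,d\tau\,d\nu(\sigma)\le Cs^2\delta,\qquad
\int\DD_\sigma(w)\,d\nu(\sigma)\le Cs\delta .
\end{equation}
Put $J_k:=(T_k/4,T_k)$. Put $\Sigma_k:=(0,r_k)$ if $r_k$ is diffusive, and
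$\Sigma_k:=(r_k,2r_k)$ otherwise. In the first case
$\nu(\Sigma_k)\ge c(a+br_k^{2-2s})$. In the second case $s<3/4$ and
$a\le L^2br_k^{2-2s}$, so $\nu(\Sigma_k)\ge cs(a+br_k^{2-2s})$. Since
$a+br^{2-2s}=r^2/V(r)^2$, we get, for $k\le m$,
\begin{equation}\label{weight}
\frac{r_k^2}{T_k^2\,\nu(\Sigma_k)}\le
\begin{cases}C/s&\text{if $r_k$ is diffusive,}\\ C/s^2&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{diff}, the intervals $J_k$ of the diffusive scales have bounded overlap. The
intervals $\Sigma_k$ of the other scales are disjoint.
\smallskip

\textsc{Step II.} We select a chain of levels. Choose independently at random $\tau_k$,
uniformly in $(T_k/2,T_k)$, for $0\le k\le m$, and $\sigma_k\in\Sigma_k$, with law
$\nu/\nu(\Sigma_k)$, for $0\le k<m$. Let $N_k:=\lceil5r_k/\sigma_k\rceil$, so that
$N_k\sigma_k\le7r_k$. The $k$-th \emph{stage} of the chain consists of the superlevel
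sets at the levels
$$t_{k,i}:=\tau_k+\frac i{N_k}(\tau_{k+1}-\tau_k)\in J_k,\qquad0\le i\le N_k .$$
The step from $i$ to $i+1$ is \emph{good} if
$\Delta_{k,i}:=|\rho(t_{k,i+1})-\rho(t_{k,i})|\le\sigma_k$, and \emph{bad} otherwise. By
\eqref{radii} and monotonicity, stage $k$ has at most $r_k/\sigma_k$ bad steps. So bad
steps occur only at diffusive scales, and the number $N_k'$ of good steps satisfies
\begin{equation}\label{good}
4r_k\le N_k'\sigma_k\le7r_k .
\end{equation}
We claim that the choice can be made so that
\begin{equation}\label{dk}
\sum_{k<m}d_k\le C\delta,\qquad\text{where}\quad
d_k:=\sum_{i\text{ good}}\RR_{\sigma_k}(E_{t_{k,i}},E_{t_{k,i+1}})
+\sum_{i\text{ bad}}\Delta_{k,i}.
\end{equation}
It suffices to prove this in expectation.

Given $\sigma_k$, the map $(\tau_k,\tau_{k+1})\mapsto(t_{k,i},t_{k,i+1})$ has Jacobian
$1/N_k$. Hence the latter pair has density at most $8N_k/T_k^2$, and the expectation of
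the first sum in $d_k$ is at most
$$\frac{Cr_k^2}{T_k^2\,\nu(\Sigma_k)}\int_{\Sigma_k}\iint_{J_k\times J_k}
\sigma^{-2}\RR_\sigma(E_t,E_\tau)\,dt\,d\tau\,d\nu(\sigma).$$
By \eqref{budget}, \eqref{weight} and the bounded overlap, these terms add up to at most
$C\delta$.

Consider now a bad step, and write $\sigma=\sigma_k$. The radii $\varrho$ for which
$[\varrho,\varrho+\sigma/2]$ lies between $\rho(t_{k,i})$ and $\rho(t_{k,i+1})$ form an
interval of length at least $\Delta_{k,i}/2$. On $[\varrho,\varrho+\sigma/2]$ the
function $u^*$ drops by at most $T_k/N_k\le T_k\sigma/(5r_k)$, while $v$ drops by at
least $T_k\sigma/r_k$ by \eqref{Tk}. With
$Z_k:=\{\varrho\in(\frac12,1):u^*(\varrho)\in J_k\}$, we deduce that
$$\sum_{i\text{ bad}}\Delta_{k,i}\le\frac{Cr_k^2}{T_k^2\sigma^2}
\int_{Z_k}|w(\varrho+\sigma/2)-w(\varrho)|^2\,d\varrho .$$
Splitting $w$ into the radial functions $k_\sigma*w$ and $w-k_\sigma*w$, we see from
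\eqref{Dsigma} that
$$\int_{1/2}^1|w(\varrho+\sigma/2)-w(\varrho)|^2\,d\varrho\le C\sigma^2\DD_\sigma(w).$$
The sets $Z_k$ of the diffusive scales have bounded overlap. By \eqref{weight} and
\eqref{budget}, the bad steps thus contribute at most
$Cs^{-1}\int\DD_\sigma(w)\,d\nu\le C\delta$ in expectation. We fix a chain satisfying
\eqref{dk}.
\smallskip

\textsc{Step III.} We choose the origin; the numbers $d_k$ do not depend on it. By
\eqref{good} and \eqref{dk}, some good step of stage $0$ has
$\RR_{\sigma_0}\le C\delta\sigma_0/r_0$. By \eqref{stab1}, we can translate $\Omega$ and
$u$ so that one set $F_0$ of stage $0$ satisfies
\begin{equation}\label{F0}
\alpha(F_0)\le C\delta/r_0 .
\end{equation}
Define $q_k$ as $d_k$, with $W_{\sigma_k}$ in place of $\RR_{\sigma_k}$, and let
$q:=\sum_{k<m}q_k<\infty$.

The two sets $E,F$ of a bad step are nested, so $|E\triangle F|\le C\Delta_{k,i}$. Hence
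$\int_\Sp|(A_E+\rho_E)\triangle(A_F+\rho_F)|\le C\Delta_{k,i}$, and
\begin{equation}\label{badstep}
\int_\Sp H_0(\varphi_E-\varphi_F)+\|\beta_E-\beta_F\|_1+|\gamma(E)-\gamma(F)|
\le C\Delta_{k,i}.
\end{equation}
We add up \eqref{st1}, with $R$ the identity, and \eqref{badstep} by means of
\eqref{huber}. Since $7r_k\le1$ and $t^2=2H_1(t)$ for $|t|\le1$, any two sets $E,F$ of
stage $k$ satisfy $\|\varphi_E-\varphi_F\|_2^2\le Cq_k$. By \eqref{F0}, \eqref{elem} and
\eqref{alpha}, every set $E$ of stage $k$ therefore satisfies
$$\|\varphi_E\|_2^2\le C\delta/r_0+C(k+1)q .$$
We insert this in \eqref{stab2} for both sets of each good step. By \eqref{good}, we find
$$q_k\le Cd_k+Cr_k\big(\delta/r_0+(k+1)q\big).$$
Summing over $k$ gives $q\le C\delta+Cr_0q$. We now fix $r_0=r_0(n)$ small, and obtain
\begin{equation}\label{qk}
\sum_{k<m}q_k\le C\delta .
\end{equation}

\textsc{Step IV.} Let $f_k:=\varphi_{E_{\tau_k}}$. We show that
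\begin{equation}\label{graph}
|\Omega\triangle B[f_m]|\le C\delta .
\end{equation}
Put $Y_k:=\int_\Sp(\beta_{E_{\tau_k}}-8r_k)_++\gamma(E_{\tau_k})$. We run backwards through
stage $k$, using \eqref{st2}, \eqref{st3} and \eqref{badstep}. The threshold starts at
$p=8r_{k+1}=4r_k\ge2\sigma_k$ and rises by $\sigma_k$ at each good step. By \eqref{good}
it reaches at least $8r_k$. Thus $Y_{k+1}\le Y_k+Cq_k$. In stage $0$ we stop at $F_0$
instead. By \eqref{elem}, \eqref{alpha} and \eqref{F0},
$$Y_1\le\int_\Sp(\beta_{F_0}-4r_0)_++\gamma(F_0)+Cq_0
\le\frac1{r_0}\int_\Sp\beta_{F_0}^2+C\delta\le C\delta .$$
Hence $Y_m\le C\delta$. By \eqref{radii}, the set $E:=E_{\tau_m}\subseteq\Omega$ satisfies
$$\int_\Sp\beta_E+\gamma(E)+|\Omega\setminus E|+(1-\rho_E)\le C\delta .$$
Now \eqref{graph} follows from the first inequality in \eqref{elem}.
\smallskip

\textsc{Step V.} We split $f_m$ into a part in $H^{1/2}$ and a part which is small in
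$L^1$. A rotation $R$ with $|R|\le r_k$ is the $N_k'$-th power of a rotation $R_1$ with
$|R_1|\le\sigma_k$. Using \eqref{st1} with $R_1$ at each good step, together with
\eqref{badstep} and \eqref{huber}, we get
\begin{equation}\label{osc}
\int_\Sp H_{r_k}(f_k-f_{k+1}\circ R)\le Cq_k\qquad\text{for }|R|\le r_k,\ k<m .
\end{equation}
Let $\pi_k$ be the probability density on $SO(n)$ obtained by normalizing a fixed smooth
bump function of $\|R-\mathrm{Id}\|^2_{\rm HS}/r_k^2$, supported in $\{|R|\le r_k\}$. Set
$\Pi_kf:=\int(f\circ R)\,\pi_k(R)\,dR$. These operators are contractions in $L^1$ and in
$L^2$. They commute, because $\pi_k$ is invariant under conjugation. Moving derivatives
onto $\pi_k$, we get $\|\Pi_kf\|_{H^1}\le Cr_k^{-1}\|f\|_2$.

With $g_k:=f_{k+1}-\Pi_kf_k$ and $g_k':=f_k-\Pi_{k+1}f_k$, we have the telescopic identity
$$f_m=\Pi_0f_0+\sum_{k<m}\big(\Pi_{k+1}g_k-\Pi_kg_k'\big)+(f_m-\Pi_mf_m).$$
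By \eqref{osc}, \eqref{huber} and Jensen's inequality,
$$\int_\Sp H_{r_k}(g_k)+\int_\Sp H_{r_k}(g_k')\le Cq_k,\qquad
\int_\Sp H_{r_m}(f_m-\Pi_mf_m)\le Cq_{m-1}.$$
In particular $\|f_m-\Pi_mf_m\|_1\le C(q_{m-1}+r_m)\le C\delta$. By Step III,
$\|\Pi_0f_0\|_{H^1}^2\le C\delta$.

We split $g_k$ and $g_k'$ according to whether their modulus exceeds $r_k$. The large
parts have $L^1$ norm at most $Cq_k$, and the small parts have squared $L^2$ norm at most
$Cr_kq_k$. So the contribution $G_k$ of the small parts to the $k$-th term of the sum
satisfies $\|G_k\|_2^2\le Cr_kq_k$ and $\|G_k\|_{H^1}^2\le Cq_k/r_k$. For $l\le k$, this
gives
$$|\langle G_l,G_k\rangle_{H^{1/2}}|\le\|G_l\|_{H^1}\|G_k\|_2
\le C2^{-(k-l)/2}\sqrt{q_lq_k}.$$
By \eqref{qk}, the function $\varphi:=\Pi_0f_0+\sum_{k<m}G_k$ satisfies
$\|\varphi\|^2_{H^{1/2}}+\|f_m-\varphi\|_1\le C\delta$. Truncating $\varphi$ at $\pm1/4$
preserves this bound. Together with \eqref{graph}, it proves \eqref{struct}.
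\smallskip

\textsc{Step VI.} By \eqref{struct}, the left-hand side of \eqref{tail} is at most
$C\delta+C\int_\Sp(|\varphi|-h)_+$. If $n\ge3$, then $H^{1/2}(\Sp)$ embeds in $L^p(\Sp)$
for $p=\frac{2(n-1)}{n-2}$, and the last integral is at most
$h^{1-p}\|\varphi\|_p^p\le Ch^{1-p}\delta^{p/2}$. If $n=2$, Trudinger's inequality on the
circle gives $\int_\Sp e^{2c\varphi^2/\delta}\le C$, and we use
$(|\varphi|-h)_+\le C\sqrt\delta\,e^{-ch^2/\delta}e^{2c\varphi^2/\delta}$. In both cases
\eqref{tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We translate $\Omega$ as in Theorem \ref{thm:all} and take $h\in(0,1/4)$. If $\Omega$
misses a point of $B_{1-2h}$, it misses a half-space through that point, so
$|B_{1-h}\setminus\Omega|\ge ch^{(n+1)/2}$. Suppose instead that
$B_{1-2h}\subseteq\Omega\not\subseteq B_{1+2h}$. Up to a rotation,
$(1+2h)e_n\in\Omega$. Then $\Omega\cap\{x_n>1+h\}$ contains a cone of height $h$ and base
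radius $c\sqrt h$, so $|\Omega\setminus B_{1+h}|\ge ch^{(n+1)/2}$ (compare
\cite[Lemma 4.2]{BDVV}).

Choose $h=\Lambda\omega(\delta)$, with $\Lambda=\Lambda(n)$ large. If $n\ge3$, the
right-hand side of \eqref{tail} is at most
$C\delta^{(n+1)/(n+2)}=C(h/\Lambda)^{(n+1)/2}$, with $C$ independent of $\Lambda$. If
$n=2$, it is at most $C\delta\le C(h/\Lambda)^{3/2}$. Both alternatives above are thus
excluded, and $B_{1-2h}\subseteq\Omega\subseteq B_{1+2h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We may assume that $\delta/a$ is small. With the translation and the number $h$ of the
previous proof, let $B':=B_{1-h}$. By \eqref{tail}, $|B'\setminus\Omega|\le C\delta$. The
set $U:=\Omega\cup B'$ is connected, and the Faber--Krahn inequality and \eqref{scal} give
$$(1-C\delta)\lambda\le\lambda_\LL(U)\le\lambda_\LL(\Omega)\le(1+\e)\lambda .$$
Let $u$ be as in \eqref{u}, so that $Q_U(u)\le C\delta$. Let $u_1\ge0$ be a normalized
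minimizer for $\lambda_\LL(U)$. By \eqref{nash}, both functions have $L^1$ norm at least
$c$. As $|U\setminus B'|$ is small, their integrals over $B'$ are also at least $c$. By
Lemma \ref{lem:super} and \eqref{hopf}, $u_1\ge cd$ in $B'$, where $d$ is the distance
from $\partial B'$.

Let $\eta:=u/u_1$, and let $\bar\eta$ be its mean on $B'$. The weighted Poincar\'e
inequality of \cite{BS} and \eqref{gs} give
$$\int_{B'}(\eta-\bar\eta)^2\le C\int_{B'}d^2|\nabla\eta|^2\le C\delta/a .$$
Since $c\le\int_{B'}\eta u_1\le\|\eta\|_{L^2(B')}$, it follows that $\bar\eta\ge c$.

Suppose that $x_0\in B'\setminus\Omega$, and put $r:=d(x_0)/2$. As $\Omega$ is simply
connected, no circle centred at $x_0$ is contained in $\Omega$. Hence $\eta$ vanishes on
an arc of each such circle in $B'$. The Poincar\'e inequality on these circles gives
$$\int_{B_r(x_0)}\eta^2\le Cr^2\int_{B_r(x_0)}|\nabla\eta|^2\le C\delta/a .$$
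Therefore $r^2\bar\eta^2\le C\delta/a$. So $\Omega$ contains every point of $B'$ with
$d>C\sqrt{\delta/a}$.
\end{proof}

\appendix

\section{Optimality of the estimates and proof of Theorem \ref{thm:opt}}\label{app}

\textsc{Step I.} We construct the sets. Let $h>0$ be small. If $n\ge3$, take a radial
$g_0\in C_0^\infty(B_1)$ with $g_0(0)=1$ and put $g(x):=hg_0(x/(\Lambda\sqrt h))$, with
$\Lambda=\Lambda(n)$ large. If $n=2$, take a smooth function $g_1$ equal to $0$ on
$(-\infty,\frac14]$ and to $1$ on $[\frac13,\infty)$, and put
$g(x):=hg_1(\log|x|/\log h)$. In both cases $g(0)=h$, the $C^2$ norm of $g$ is small, and
the support of $g$ shrinks to the origin as $h\to0$. Define
$$Y(x):=\big(g(x-e_n)-g(x+e_n)\big)e_n-\big(g(x-e_1)-g(x+e_1)\big)e_1,\qquad
\Phi_t:=\mathrm{Id}+tY,$$
and $G:=|DY|$. Then
\begin{equation}\label{size}
\|G\|_2^2\le Ch^{\frac{n+2}2}\quad(n\ge3),\qquad
\|G\|_2^2\le Ch^2/|\log h|\quad(n=2).
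\end{equation}
The set $\Omega:=\Phi_1(B_1)$ is smooth, uniformly convex and symmetric about the origin.
Its boundary contains $\pm(1+h)e_n$ and $\pm(1-h)e_1$. Hence its circumradius is at least
$1+h$ and its inradius is at most $1-h$.

Since $DY$ has rank at most one, $\det D\Phi_t=1+t\operatorname{div}Y$. Exchanging $x_1$
and $x_n$ conjugates $\Phi_t$ to $\Phi_{-t}$ and changes the sign of
$\operatorname{div}Y$. Therefore $|\Omega|=|B_1|$, the functions $v\circ\Phi_t^{-1}$ have
unit $L^2$ norm, and their energy is even in $t$. We change variables in the energy and
expand the integrands to second order in $t$. With $q(x,y):=|Y(x)-Y(y)|/|x-y|$, we obtain
\begin{multline}\label{second}
\lambda_\LL(\Omega)-\lambda\le Ca\int|\nabla v|^2G^2\\
+C\iint(v(x)-v(y))^2K(x-y)\,(q+G(x))(q+G(y))\,dx\,dy .
\end{multline}

\textsc{Step II.} Let $d(x):=||x|-1|$, $\kappa:=\min\{\frac12,2-2s\}$ and
$$\mathcal K(x,y):=|x-y|^{\kappa-n}\big(d(x)+|x-y|\big)^{-\kappa}.$$
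We claim that
\begin{equation}\label{schur}
\iint\mathcal K(x,y)\,(q+G(x))(q+G(y))\,dx\,dy\le C(n,\kappa)\|G\|_2^2 .
\end{equation}
We have $\mathcal K(y,x)\le2\mathcal K(x,y)$. A decomposition into dyadic shells around
$x$ gives $\int_{B_2}\mathcal K(x,y)d(y)^{-1/2}dy\le C(n,\kappa)d(x)^{-1/2}$ for
$x\in B_2$. By Schur's test,
$$\iint\mathcal K(x,y)\,G(x)G(y)\,dx\,dy\le C(n,\kappa)\|G\|_2^2 .$$
Let $x_t:=x+t(y-x)$ for $t\in[0,1]$. For $t\ne t'$, the map $(x,y)\mapsto(x_t,x_{t'})$ has
Jacobian $|t-t'|^n$, and $\mathcal K(x,y)\le2|t-t'|^{n-\kappa}\mathcal K(x_t,x_{t'})$. Thus
$$\iint\mathcal K(x,y)\,G(x_t)G(x_{t'})\,dx\,dy\le C(n,\kappa)|t-t'|^{-\kappa}\|G\|_2^2 .$$
Since $q\le\int_0^1G(x_t)\,dt$ and $\kappa<1$, this proves \eqref{schur}.
\smallskip

\textsc{Step III.} If $a>0$, then $v$ is Lipschitz \cite[Theorems 2.7 and 3.5]{BDVV}. If
$a=0$, then $v\in C^s(\R^n)$ and $d^{1-s}|\nabla v|$ is bounded \cite{RS}. In both cases
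there is $A$, depending on $n,s,a,b$, such that
\begin{equation}\label{holder}
|v(x)-v(y)|\le A\,|x-y|\big(d(x)+|x-y|\big)^{s-1}.
\end{equation}
This implies $(v(x)-v(y))^2K(x-y)\le CsA^2\mathcal K(x,y)$. By \eqref{second} and
\eqref{schur},
\begin{equation}\label{upper}
\lambda_\LL(\Omega)\le\big(1+C_*s^2\|G\|_2^2\big)\lambda
\end{equation}
for small $h$, with $C_*$ independent of $h$. By \eqref{size}, $\Omega$ satisfies
\eqref{hyp} with $\e/s^2=CC_*h^{(n+2)/2}$ if $n\ge3$, and with
$\e/s^2=CC_*h^2/|\log h|$ if $n=2$. In both cases $h\ge c_*\omega(\e/s^2)$, where $c_*$
depends only on $n$ and $C_*$.

It remains to show that $C_*$ can be taken dimensional when $a=0$ and $s\le1/2$. In this
case $\kappa=1/2$. The Pohozaev identity of Ros-Oton and Serra \cite{RS} reads
$$\Gamma(1+s)^2\int_{\partial B_1}(v/d^s)^2\,d\mathcal H^{n-1}=2s\lambda .$$
Hence $v\le C\sqrt s\,d^s$ in $S_{3r}$ for some $r=r(n,s)>0$. By the monotonicity in
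\eqref{vbasic}, also $|\nabla v|\le C\sqrt s\,d^{s-1}$ there. The double integral in
\eqref{second} only involves segments $[x,y]$ which meet the support of $Y$. For small
$h$, those of length less than $r$ satisfy \eqref{holder} with $A=C\sqrt s$, and so they
contribute at most $Cs^2\|G\|_2^2$. The longer ones contribute at most
$$C(n,s)\big(\|Y\|_2^2+\|Y\|_2\|G\|_2+\|G\|_1^2\big).$$
This is $o(\|G\|_2^2)$ as $h\to0$, because the support of $g$ shrinks to a point. Thus
\eqref{upper} holds with $C_*=C(n)$ for all small $h$, and Theorem \ref{thm:opt} is
proved.\qed

\end{document}
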